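\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\toD}{\stackrel{\mathcal{D}}{\longrightarrow}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{A short proof of efficiency for jump filtering\\
in L\'evy-driven Ornstein--Uhlenbeck processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mai (2014) showed that the drift parameter of a L\'evy-driven
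Ornstein--Uhlenbeck process is estimated efficiently from high-frequency
data by a discretized likelihood estimator that discards large
increments. We give a short, self-contained proof. It rests on two
elementary estimates for a single increment, and uses that the part of
an increment removed by the threshold is a monotone function of that
increment. Finite and infinite jump activity are treated together. The
restriction on the Blumenthal--Getoor index and two of the conditions on
the sampling scheme turn out to be unnecessary.
\end{abstract}

\section{Introduction}

Let $L$ be a L\'evy process with Gaussian variance $\sigma^2>0$ and
L\'evy measure $\mu$, and let $X$ solve
\begin{equation}\label{sde}
\ddd X_t=-aX_t\dd t+\ddd L_t,\qquad t\ge0,
\end{equation}
with $X_0$ independent of $L$. The parameter $a>0$ is to be estimated
from the values of $X$ on a grid whose mesh $\Delta_n$ tends to zero and
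whose length $T_n$ tends to infinity. The likelihood of a full path
involves the continuous part of $X$, which the grid does not reveal. Mai
\cite{Mai} replaced it by the sum of the increments of modulus at most
$v_n$. The main result of that paper, Theorem~4.6, says that the
resulting estimator is asymptotically normal and efficient, even for
jumps of infinite variation, under a symmetry condition on the small
jumps. Its proof first settles the case of finite activity and then
compares the event that an increment exceeds $v_n$ with similar events
for the components of $X$. This takes ten lemmas and a Fourier-analytic
bound for truncated moments.

Several authors have since studied jump filters of this kind. Closest to
\cite{Mai} are the multivariate extensions in \cite{CV} and \cite{LPV},
which assume fourth moments when the activity is infinite. Nonlinear
equations with jumps of finite variation, not necessarily symmetric, are
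treated in \cite{GLM}. In \cite{AG} infinite variation is allowed, and the
contrast is corrected by means of the law of the jumps; in \cite{Cheng}
a correction is estimated for locally stable jumps. Symmetric jumps
appear in nonparametric drift estimation in \cite{Schmisser} and
\cite{Mies}. The latter works with bounds on the Markov generator and
therefore needs a smooth filter. To our knowledge, none of these papers
yields a shorter proof of Mai's theorem under its original hypotheses.

The difficulty is that the filter is discontinuous, so that a tiny drift
can push an increment across the threshold. We do not try to decide
which increments contain jumps. Instead we write each increment exactly
as $\delta+\xi$, where $\delta$ is known from the past and $\xi$ is
independent of it. The filtered noise is handled by one bound for its
mean and one for its second moment (Lemma~\ref{noise}). For the shift
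$\delta$ we note that the discarded part $x\1_{\{|x|>v_n\}}$ is
\emph{nondecreasing} in $x$. Its change in $L^1$ under a shift is thus
the change of its expectation, and this expectation is smooth in the
shift because $\xi$ has a Gaussian component (Lemma~\ref{shift}).
Summing these estimates proves the theorem.

The estimator, the comparison with continuous observations and the use
of symmetry to center the filtered small jumps come from \cite{Mai}. The
autoregressive form of the sampled process is standard (see, e.g.,
\cite{BDY,CV}), and moving a derivative onto a Gaussian density is the
device behind Stein's identity \cite{Stein}. Our contribution is to
combine the last two with monotonicity. No result of \cite{Mai} is used.

Section~\ref{sec:mle} reduces normality and efficiency to a linear
expansion of the estimation error. Section~\ref{sec:disc} states and
proves this expansion for the filtered estimator.

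\section{Likelihood and efficiency bound}\label{sec:mle}

Throughout we assume that
\begin{equation}\label{standing}
a>0,\qquad \sigma>0,\qquad \sup_{t\ge0}E[X_t^2]<\infty ,
\end{equation}
and write $\sigma W$ for the Gaussian part of $L$, with $W$ a standard
Wiener process. Then $L_1=X_1-X_0+a\int_0^1X_t\dd t$ is square
integrable. Solving \eqref{sde} gives
\begin{equation}\label{sol}
X_t=\e^{-a(t-s)}X_s+\int_s^t\e^{-a(t-u)}\dd L_u,\qquad s\le t.
\end{equation}
Extend $L$ to negative times. The process
$X^*_t=\int_{-\infty}^t\e^{-a(t-u)}\dd L_u$ is the stationary solution.
If $X_\infty$ has its marginal law, then
$m:=E[X_\infty^2]\in(0,\infty)$. Put
\[
I=\frac{m}{\sigma^2},\qquad
\Lambda_T=-\frac1{\sigma\sqrt T}\int_0^TX_t\dd W_t .
\]

Let $P^a_T$ be the law of $(X_t)_{t\le T}$, the laws of $X_0$ and $L$
being fixed. Since $\sigma>0$, Girsanov's theorem (see \cite{Sorensen} or
\cite[Chapter~III]{JS}) shows that these measures are equivalent, with
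\begin{equation}\label{lik}
\log\frac{\ddd P_T^{a+u/\sqrt T}}{\ddd P_T^a}
=u\Lambda_T-\frac{u^2}{2\sigma^2T}\int_0^TX_t^2\dd t
\qquad\text{under }P_T^a .
\end{equation}
Estimators $a_n$ based on $(X_t)_{t\le T_n}$, with $T_n\to\infty$, are
\emph{regular} if $\sqrt{T_n}(a_n-a)-u$ has a limit law under
$P_{T_n}^{a+u/\sqrt{T_n}}$ that does not depend on $u\in\R$. Suppose that
the model is locally asymptotically normal, that is, \eqref{lik} equals
$u\Lambda_T-u^2I/2+o_p(1)$ with $\Lambda_T\toD N(0,I)$. Then, by the
convolution theorem \cite{Hajek}, every such limit law is the convolution
of $N(0,I^{-1})$ with a probability measure. A regular estimator whose
limit law is $N(0,I^{-1})$ itself is \emph{efficient in the sense of
H\'ajek--Le Cam}. We record the standard facts that we need.

\begin{proposition}\label{bench}
\textup{(i)} As $T\to\infty$, we have $T^{-1}\int_0^TX_t^2\dd t\to m$
almost surely and $\Lambda_T\toD N(0,I)$. In particular, the model is
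locally asymptotically normal.

\textup{(ii)} If $\sqrt{T_n}(a_n-a)=I^{-1}\Lambda_{T_n}+o_p(1)$, then
$\sqrt{T_n}(a_n-a)\toD N(0,I^{-1})$ and $a_n$ is efficient.
\end{proposition}

\begin{proof}
(i) The variables $\int_k^{k+1}(X_t^*)^2\dd t$ arise by applying one
measurable function to the shifts of the i.i.d.\ sequence of paths
$(L_{j+s}-L_j)_{0\le s\le1}$, $j\in\mathbb Z$. Birkhoff's theorem thus
gives the first limit for $X^*$. It carries over to $X$, because
$X_t-X_t^*=\e^{-at}(X_0-X_0^*)$ lies in $L^2(\R_+,\ddd t)$. The second
limit follows from the martingale central limit theorem \cite{vZ}: if $K$
is a continuous local martingale with $K_0=0$ and
$\langle K\rangle_T/T\to c\in(0,\infty)$ in probability, then
$K_T/\sqrt T\toD N(0,c)$.

(ii) By (i), $\sqrt{T_n}(a_n-a)$ and \eqref{lik} are jointly
asymptotically normal with covariance $u$. Le Cam's third lemma
\cite[Example~6.7]{vdV} says that passing to
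$P_{T_n}^{a+u/\sqrt{T_n}}$ shifts the limit $N(0,I^{-1})$ by this
covariance. Hence $a_n$ is regular with limit law $N(0,I^{-1})$.
\end{proof}

\section{Discrete observations: Arbitrary activity}\label{sec:disc}

\subsection{Sampling scheme and estimator}

The process is observed at deterministic times $0=t_0<\dots<t_n=T_n$,
which may depend on $n$. Set $h_i=t_{i+1}-t_i$ and
$\Delta_iX=X_{t_{i+1}}-X_{t_i}$, and suppose that $T_n\to\infty$ and
$\Delta_n=\max_ih_i\to0$. Sums over $i$ run from $0$ to $n-1$. For a
threshold $v_n>0$, the estimator of \cite{Mai} is
\begin{equation}\label{est}
\bar a_n=-\frac{\sum_iX_{t_i}\,\Delta_iX\,\1_{\{|\Delta_iX|\le v_n\}}}
{\sum_iX_{t_i}^2h_i}.
\end{equation}

\subsection{Asymptotic normality and efficiency}

The following assumption covers both settings of \cite{Mai}.

\begin{assumption}\label{ass}
(i) $L=\sigma W+S+U$, where $S$ is a symmetric L\'evy process without
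Gaussian part, $U$ is a compound Poisson process, and $X_0,W,S,U$ are
independent. The L\'evy measures of $S$ and $U$ are denoted by $\rho$ and
$\nu$; either may be zero.

(ii) As $n\to\infty$,
\[
v_n\to0,\qquad \varepsilon_n:=\frac{T_n\Delta_n}{v_n^2}\to0,\qquad
\sqrt{T_n}\,v_n\,\nu\bigl((-2v_n,2v_n)\bigr)\to0 .
\]
\end{assumption}

\begin{theorem}\label{main}
Under \eqref{standing} and Assumption~\ref{ass},
$\sqrt{T_n}(\bar a_n-a)=I^{-1}\Lambda_{T_n}+o_p(1)$. Consequently
\[
\sqrt{T_n}(\bar a_n-a)\toD N\Bigl(0,\frac{\sigma^2}{E[X_\infty^2]}\Bigr),
\]
and $\bar a_n$ is efficient in the sense of H\'ajek--Le Cam, even among
estimators that use the whole path on $[0,T_n]$.
\end{theorem}

In \cite{Mai} the symmetry condition is expressed through the compensated
sum $M$ of the jumps of $L$ of modulus at most one. In those terms the
result reads as follows.

\begin{corollary}[{\cite[Theorem~4.6]{Mai}}]\label{cor}
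Assume \eqref{standing}, and let $L$ have triplet $(0,\sigma^2,\mu)$ with
respect to the truncation $x\1_{\{|x|\le1\}}$. Suppose that there is
$\eta>0$ such that, for all large $n$,
\begin{equation}\label{sym}
E\bigl[\Delta_iM\,\1_{\{|\Delta_iM|\le c\}}\bigr]=0
\qquad\text{for }0<c\le\eta,\ 1\le i\le n-1 .
\end{equation}
If $v_n=\Delta_n^\beta$ with $\beta\in(0,1/2)$ and
$T_n\Delta_n^{1-2\beta}\to0$, then the conclusions of Theorem~\ref{main}
hold.
\end{corollary}

\begin{remark}
The rate condition in \cite{Mai} is
$T_n\Delta_n^{(1-2\beta)\wedge(1/2)}\to0$, bracketed as in
Assumption~3.1(iii) there. The drift condition $b=0$ is understood for the
usual truncation, so that the large jumps form a compound Poisson process.
This is how they are treated in the proofs of \cite{Mai}, and the
convention is explicit in \cite{CV}. Corollary~\ref{cor} is thus Mai's
theorem with three hypotheses removed:
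\begin{equation}\label{dropped}
T_n\Delta_n^{1/2}\to0,\qquad n\Delta_n=O(T_n),\qquad
\int_{-v}^vx^2\mu(\ddd x)=O(v^{2-\alpha})\ \text{ for some }\alpha<2 .
\end{equation}
\end{remark}

\begin{example}
For $S=0$, Theorem~\ref{main} contains the finite activity result
\cite[Theorem~3.5]{Mai}, where $\nu((-2v_n,2v_n))=o(T_n^{-1})$ is
assumed. At the other extreme, one may take $U=0$ and
$\rho(\ddd x)=|x|^{-3}(\log|x|)^{-2}\1_{\{|x|<1/2\}}\dd x$. Here
$\int_{-v}^vx^2\rho(\ddd x)=2/|\log v|$, so the Blumenthal--Getoor index
is two and the last condition in \eqref{dropped} fails.
\end{example}

\subsection{Proofs}

We write $T,\Delta,v$ for $T_n,\Delta_n,v_n$ and take $n$ so large that
$v\le1$, $\Delta\le1$ and $\e^{-a\Delta}\ge3/4$. The letter $C$ denotes
constants that depend on neither $n$ nor $i$, and $\lambda=\nu(\R)$. Split
the identity into the part that is kept and the part that is discarded:
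\[
\psi(x)=x\1_{\{|x|\le v\}},\qquad \chi(x)=x\1_{\{|x|>v\}} .
\]
For a square integrable L\'evy process $K$, let
$\mathcal I_i(K)=\int_{t_i}^{t_{i+1}}\e^{-a(t_{i+1}-t)}\dd K_t$. The
integrand lies in $[3/4,1]$, and therefore
\begin{equation}\label{second}
E[\mathcal I_i(K)^2]\le h_i\operatorname{Var}(K_1)+h_i^2(E[K_1])^2
\le h_iE[K_1^2].
\end{equation}
This applies to $L$ and to its independent summands. By \eqref{sol},
$\Delta_iX=\delta_i+\xi_i$, where
\[
\delta_i=(\e^{-ah_i}-1)X_{t_i},\qquad \xi_i=G_i+Y_i,\qquad
G_i=\mathcal I_i(\sigma W),\qquad Y_i=\mathcal I_i(S+U).
\]
The variables $G_i$ and $Y_i$ are independent of each other and of the
past up to time $t_i$, and $G_i$ is centered normal with variance in
$[\sigma^2h_i/2,\sigma^2h_i]$. Since $\psi(x)=x-\chi(x)$, we have the
identity
\begin{equation}\label{key}
\psi(\Delta_iX)=\delta_i+G_i+r_i-q_i,\qquad
r_i=\psi(\xi_i)-G_i,\qquad q_i=\chi(\xi_i+\delta_i)-\chi(\xi_i).
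\end{equation}
The next two lemmas bound $r_i$ and $q_i$. Each concerns a single
interval, so we drop the index $i$.

\subsubsection{Filtering the noise}

\begin{lemma}\label{noise}
We have
\[
|E[r]|\le hv\,\nu\bigl((-2v,2v)\bigr)+\frac{Ch^2}{v},\qquad
E[r^2]\le Ch\Bigl(\int(x^2\wedge v^2)\,\rho(\ddd x)+v^2+\frac h{v^2}\Bigr).
\]
\end{lemma}

\begin{proof}
Let $N$ be the number of jumps of $U$ in the interval and let
$Z=\mathcal I(\sigma W+S)$, so that $\xi=Z+\mathcal I(U)$. The variable $Z$
is symmetric and independent of $U$, and $\psi$ is odd. Hence
$E[\psi(\xi)\1_{\{N=0\}}]=0$, and
\[
|E[r]|=|E[\psi(\xi)]|\le v\,P(|\xi|\le v,\ N\ge1).
\]
If $N=1$ and the jump has modulus at least $2v$, then
$|\mathcal I(U)|\ge3v/2$, so $|\xi|\le v$ forces $|Z|\ge v/2$. The last
probability is therefore at most
\[
h\nu\bigl((-2v,2v)\bigr)+P(N\ge2)+P(N=1)P(|Z|\ge v/2)
\le h\nu\bigl((-2v,2v)\bigr)+\lambda^2h^2+\lambda h\,\frac{Ch}{v^2},
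\]
by \eqref{second} and Chebyshev's inequality. This gives the first bound.

For the second bound we claim that
\[
|r|\le3(|Y|\wedge v)+6G^2/v .
\]
If $|G|,|Y|\le v/2$, then $r=Y$. Otherwise use $|r|\le v+|G|$, which is
at most $3|G|\le6G^2/v$ when $|G|>v/2$, and at most
$3v/2\le3(|Y|\wedge v)$ when $|G|\le v/2<|Y|$. This proves the claim. As
$E[G^4]\le Ch^2$, it remains to bound $E[Y^2\wedge v^2]$. Let $S'$ be $S$
with its jumps of modulus greater than $v$ removed; it is centered by
symmetry. We have $Y=\mathcal I(S')$ unless the interval contains one of
the removed jumps or a jump of $U$. So \eqref{second} yields
\[
E[Y^2\wedge v^2]\le h\int_{|x|\le v}x^2\rho(\ddd x)
+v^2h\bigl(\rho(\{|x|>v\})+\lambda\bigr)
=h\int(x^2\wedge v^2)\,\rho(\ddd x)+\lambda hv^2.\qedhere
\]
\end{proof}

\subsubsection{Effect of the drift}

\begin{lemma}\label{shift}
For every real number $z$ with $|z|\le v/2$,
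\[
E\bigl[|\chi(\xi+z)-\chi(\xi)|\bigr]\le C|z|\,\frac{\sqrt h}{v}.
\]
\end{lemma}

\begin{proof}
Let $\tau^2=\operatorname{Var}(G)$ and $g(y)=E[\chi(G+y)]$.
Differentiating the normal density gives
$g'(y)=\tau^{-2}E[G\chi(G+y)]$. Since $\chi$ is nondecreasing,
$\chi(\xi+z)-\chi(\xi)$ has constant sign. Conditioning on $Y$, we obtain
\[
E\bigl[|\chi(\xi+z)-\chi(\xi)|\bigr]=E\bigl[|g(Y+z)-g(Y)|\bigr]
\le\frac{|z|}{\tau^2}\sup_{|w|\le v/2}E\bigl[|G\chi(\xi+w)|\bigr].
\]
If $|w|\le v/2$ and $\chi(\xi+w)\neq0$, then $|\xi|>v/2\ge|w|$, so that
$|\chi(\xi+w)|\le2|\xi|\le4\xi^2/v$. Finally, independence and
\eqref{second} give
\[
E[|G|\xi^2]\le2E[|G|^3]+2E[|G|]\,E[Y^2]\le Ch^{3/2},
\]
and $\tau^2\ge\sigma^2h/2$.
\end{proof}

\subsubsection{Central limit theorem for the filtered estimator}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $Q_n=T^{-1}\sum_iX_{t_i}^2h_i$. By \eqref{est} and \eqref{key},
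\begin{equation}\label{dec}
-Q_n\sqrt T(\bar a_n-a)=\frac1{\sqrt T}\sum_iX_{t_i}
\bigl\{G_i+(\delta_i+ah_iX_{t_i})+r_i-q_i\bigr\}.
\end{equation}

\emph{Discretization.} For $t\in(t_i,t_{i+1}]$, formula \eqref{sol} and
the computation in \eqref{second} give $E[(X_t-X_{t_i})^2]\le C\Delta$.
By the Cauchy--Schwarz inequality, $Q_n-T^{-1}\int_0^TX_t^2\dd t$ is
$O(\sqrt\Delta)$ in $L^1$, so $Q_n\to m$ in probability. Next,
$\sum_iX_{t_i}G_i=\sigma\int_0^TH_t\dd W_t$, where
$H_t=\e^{-a(t_{i+1}-t)}X_{t_i}$ on $(t_i,t_{i+1}]$. Since
$E[(H_t-X_t)^2]\le C\Delta$, It\^o's isometry shows that
\[
\frac1{\sqrt T}\sum_iX_{t_i}G_i=-\sigma^2\Lambda_T+o_p(1).
\]
Also $|\delta_i+ah_iX_{t_i}|\le a^2h_i^2|X_{t_i}|$, so the second term in
\eqref{dec} contributes $O(\sqrt T\Delta)=o(1)$ in $L^1$.

\emph{The terms $r_i$.} Each $r_i$ is independent of the past up to
$t_i$, so the variables $X_{t_i}(r_i-E[r_i])$ are orthogonal in $L^2$.
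Lemma~\ref{noise} and $\sum_ih_i=T$ give
\begin{align*}
E\Bigl[\Bigl(\frac1{\sqrt T}\sum_iX_{t_i}(r_i-E[r_i])\Bigr)^2\Bigr]
&\le C\Bigl(\int(x^2\wedge v^2)\,\rho(\ddd x)+v^2+\frac\Delta{v^2}\Bigr),\\
\frac1{\sqrt T}\sum_iE[|X_{t_i}|]\,|E[r_i]|
&\le C\Bigl(\sqrt T\,v\,\nu\bigl((-2v,2v)\bigr)
+\sqrt{\varepsilon_n\Delta}\Bigr).
\end{align*}
The integral tends to zero by dominated convergence, and the other terms
do so by Assumption~\ref{ass}(ii).

\emph{The terms $q_i$.} Since $|\delta_i|\le ah_i|X_{t_i}|$,
\[
P\Bigl(\max_i|\delta_i|>v/2\Bigr)\le\frac4{v^2}\sum_iE[\delta_i^2]
\le C\varepsilon_n\to0 .
\]
Applying Lemma~\ref{shift} conditionally on $X_{t_i}$, with
$z=\delta_i$, we find
\[
\frac1{\sqrt T}\sum_iE\bigl[|X_{t_i}q_i|\1_{\{|\delta_i|\le v/2\}}\bigr]
\le\frac{C\sqrt\Delta}{v\sqrt T}\sum_ih_iE[X_{t_i}^2]
\le C\sqrt{\varepsilon_n}\to0 .
\]

Thus the right-hand side of \eqref{dec} is $-\sigma^2\Lambda_T+o_p(1)$.
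Dividing by $-Q_n$ gives $\sqrt T(\bar a_n-a)=I^{-1}\Lambda_T+o_p(1)$, and
Proposition~\ref{bench}(ii) completes the proof.
\end{proof}

\subsubsection{The symmetry condition}

It remains to translate \eqref{sym} into Assumption~\ref{ass}.

\begin{proof}[Proof of Corollary~\ref{cor}]
As $M$ is centered, \eqref{sym} gives $E[M_h\1_{\{|M_h|>c\}}]=0$ for all
$c\in(0,\eta]$, along a sequence $h\to0$. Write
$E[\e^{\mathrm iuM_h}]=\e^{h\kappa(u)}$. The finite measure
$h^{-1}x^2P(M_h\in\ddd x)$ has Fourier transform
$-(\kappa''+h(\kappa')^2)\e^{h\kappa}$, which tends to $-\kappa''$. By
L\'evy's continuity theorem, it converges weakly to
$x^2\1_{\{|x|\le1\}}\mu(\ddd x)$. Integrating the bounded function
$x^{-1}\1_{\{|x|>c\}}$, we obtain
\begin{equation}\label{tail}
\int_{c<|x|\le1}x\,\mu(\ddd x)=0
\end{equation}
whenever $c\le\eta$ and $\mu(\{-c,c\})=0$. By right-continuity,
\eqref{tail} holds for all $c\in(0,\eta)$. Fix $c_0\in(0,\eta\wedge1)$.
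Taking differences in \eqref{tail} shows that $|x|\mu(\ddd x)$ gives the
same mass to $(c,c_0]$ and $[-c_0,-c)$ for all $c\in(0,c_0)$. So $\mu$ is
symmetric on $[-c_0,c_0]$. Moreover, \eqref{tail} with $c=c_0$ says that
the jumps with modulus in $(c_0,1]$ have compensator zero.

Hence $L=\sigma W+S+U$, where the compensated sum $S$ of the jumps of
modulus at most $c_0$ is symmetric and $U$ is the plain sum of the other
jumps. This is Assumption~\ref{ass}(i). Part (ii) holds because
$\varepsilon_n=T_n\Delta_n^{1-2\beta}$ and $\nu((-2v_n,2v_n))=0$ for large
$n$.
\end{proof}

\end{document}
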